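\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\disp}{disp}

\title{Sharp bounds for the minimal dispersion on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $Cd\,\eps^{-1}\ln\min\{d,1/\eps\}$ points suffice to meet all axis parallel boxes of volume $\eps$, periodic or not, in the $d$-dimensional unit cube. For periodic boxes we prove a lower bound which matches this up to an absolute constant when $\eps\le d^{-(\ln\ln 8d)^2}$, and up to the square of a double logarithm for all $\eps\le 1/2$. In particular, the minimal dispersion of $n$ points on the torus has order $(d\ln d)/n$ for large $n$.
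\end{abstract}

{\small
\noindent{\bf AMS 2020 Classification:} primary: 52C17, 52A23; secondary: 11K38, 60C05.\\
\noindent{\bf Keywords:} dispersion, largest empty box, nibble method, space-filling curve, torus}

\section{Introduction and main results}

How many points are needed to meet every axis parallel box of a given volume? We consider this question with both the volume and the dimension allowed to vary. We improve the upper bounds of Litvak \cite{Lit} and all their later refinements in the periodic setting. We also show that in this setting the new bound is optimal in most of the range of parameters and nearly optimal in the rest.

\subsection{Notation}

We write $|\cdot|$ for both volume and cardinality, and $[m]=\{1,\dots,m\}$. The letters $C,c,C_0,\dots$ stand for positive absolute constants. An \emph{arc} is a connected subset of $\T=\mathbb R/\mathbb Z$, possibly the whole circle. A \emph{periodic box} is a product of $d$ arcs, called its sides.

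For a finite set $P\subset\T^d$, let $\wt\disp(P)$ be the supremum of the volumes of periodic boxes disjoint from $P$. Conventions about endpoints of arcs do not affect this supremum. Put
$$
\wt\disp{}^*(n,d)=\inf_{|P|=n}\wt\disp(P),\qquad
\wt N(\eps,d)=\min\{n\ :\ \wt\disp{}^*(n,d)\le\eps\}.
$$
Using only ordinary boxes in $[0,1]^d$ gives the function $N(\eps,d)\le\wt N(\eps,d)$.

\subsection{Known results}

Let $d\ge2$ and $\eps\le1/2$. Improving on Rudolf \cite{Rud}, Litvak \cite[Theorems 1.1 and 1.4]{Lit} proved
\begin{equation}\label{lit}
N(\eps,d)\le\wt N(\eps,d)\le\frac{C\ln d}{\eps}\,\max\Big\{d,\ \ln\frac1\eps\Big\},
\end{equation}
and $N(\eps,d)\le Cd\eps^{-1}\ln\ln(2/\eps)$ for $\eps\ge e^{-d}$. He raised the possibility that the factor $\ln d$ in (\ref{lit}) can be removed when $\eps\ge e^{-d}$. Further work by Litvak and Livshyts \cite{LL} and by Arman and Litvak \cite{AL} led to
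\begin{equation}\label{al}
N(\eps,d)\le\frac{Cd}{\eps}\ln\ln\frac8\eps,\qquad
\wt N(\eps,d)\le\frac{Cd}{\eps}\Big(\ln d+\ln\ln\frac8\eps\Big).
\end{equation}

For the cube, Bukh and Chao \cite{BC} showed that $\lim_{\eps\to0}\eps N(\eps,d)$ lies between $cd$ and $Cd^2\ln d$. Very recently Wengiel \cite{W} obtained
\begin{equation}\label{wen}
N(\eps,d)\le(2+o(1))\,\frac{d\ln d}{\eps},
\end{equation}
and determined $N(\eps,d)$ up to a factor $C\ln d$ for all $\eps\le1/4$.

Much less was known on the torus, where a box may consist of $2^d$ ordinary boxes. The best upper bound proportional to $1/\eps$ was exponential in the dimension:
\begin{equation}\label{tor}
\frac d\eps\le\wt N(\eps,d)\le\frac{C(e/2)^d\,d^3\ln d}{\eps}.
\end{equation}
The right-hand inequality is from \cite{BC}. The left-hand one is due to Ullrich \cite{MU}, and to our knowledge its order had not been improved in any regime.

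\subsection{New results}

\begin{thm}\label{main}
There are absolute constants $c,C>0$ such that for all $d\ge2$ and $\eps\in(0,1/2]$,
$$
\frac{c\,d}{\eps}\,\min\Big\{\ln d,\ \frac{\ln(1/\eps)}{(\ln\ln(8/\eps))^2}\Big\}
\ \le\ \wt N(\eps,d)\ \le\
\frac{C\,d}{\eps}\,\min\Big\{\ln d,\ \ln\frac1\eps\Big\}.
$$
In particular, if $\eps\le d^{-(\ln\ln 8d)^2}$, then
$$
\frac{c\,d\ln d}{\eps}\le\wt N(\eps,d)\le\frac{C\,d\ln d}{\eps}.
$$
\end{thm}

The theorem closes the exponential gap in (\ref{tor}). In terms of the dispersion, it gives
$$
\frac{c\,d\ln d}{n}\le\wt\disp{}^*(n,d)\le\frac{C\,d\ln d}{n}
\qquad\mbox{for}\quad n\ge d^{\,C(\ln\ln 8d)^2}.
$$
It improves the periodic bound in (\ref{al}) at both ends: the term $\ln\ln(8/\eps)$ disappears, and $\ln d$ is replaced by $\ln(1/\eps)$ when $\eps>1/d$. It also answers the question from \cite{Lit}. The factor $\ln d$ can be removed for fixed $\eps$, but $\wt N(\eps,d)$ has order $d/\eps$ only when $\min\{d,1/\eps\}$ stays bounded.

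Two questions remain open. We expect the upper bound of Theorem~\ref{main} to be sharp for all $\eps$, but we could not remove the factor $(\ln\ln(8/\eps))^2$. For the cube, our upper bound recovers the order of (\ref{wen}) without improving it. Our lower bound uses periodicity in an essential way, so it does not decide whether (\ref{wen}) has the right order.

The two upper bounds are proved in Sections~\ref{large} and~\ref{small}. As in \cite{Rud,Lit}, both end with a union bound over a finite family of test sets. In Section~\ref{large} this family is small because many coordinates share their short arcs. Section~\ref{small} uses the arithmetic reduction by which Wengiel proved (\ref{wen}), namely Minkowski's theorem, units modulo an integer, and random residue classes; related constructions appear in \cite{BC,SS}. The new ingredient there is a closed space-filling curve, which keeps a periodic box in one piece. The lower bound is proved in Section~\ref{lower}. Its last stage is a variant of R\"odl's nibble method \cite{Ro}.

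\section{Shuffles and the upper bound for large volumes}\label{large}

\begin{defin}
A $(k,M)$-shuffle is a map $\phi=(\phi_1,\dots,\phi_k):[0,1)\to\T^k$ such that each $\phi_i$ permutes the $M$ intervals $[a/M,(a+1)/M)$ by translations. It has error $\eta$ if $|\phi^{-1}(B)|\ge|B|-\eta$ for every periodic box $B$.
\end{defin}

\begin{prop}\label{shuffle}
There are absolute constants $C_0,C$ such that for every $k\ge1$ and $\eta\in(0,1/2]$,

(i) there is a $(k,M)$-shuffle with error $\eta$ and $M\le C_0k\eta^{-3}$;

(ii) $\wt N(\eta,k)\le Ck\eta^{-1}\ln(1/\eta)$.
\end{prop}

\begin{proof}
We fix a large $C_0$ and use induction on $k$, for all $\eta$ simultaneously. Let
$$
\eta'=\eta^4/16,\qquad \Delta=\lceil 2C_0(\eta')^{-3}\eta^{-1}\rceil,\qquad D=\min\{k,\Delta\}.
$$
Split the coordinates into $D$ groups of size at most $k'=\lceil k/D\rceil$. If $k\le\Delta$, then $k'=1$, and we use in every group the identity map, a $(1,M')$-shuffle with $M'=1$ and error $0$. Otherwise $k'\le2k/\Delta<k$, and induction gives a $(k',M')$-shuffle with error $\eta'$ and $M'\le\eta k$. We use it in every group, dropping coordinates if necessary. Denote the shuffle of group $\tau$ by $\phi^\tau$, and set
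$$
\Phi(y_1,\dots,y_D)=(\phi^1(y_1),\dots,\phi^D(y_D))\in\T^k .
$$
Choose a multiple $M$ of $M'$ with $C_0k\eta^{-3}/2\le M\le C_0k\eta^{-3}$. Identify $[M]$ with the intervals of length $1/M$. They form $M'$ consecutive blocks of equal size.

Let $B=\prod_\tau B_\tau$ be a periodic box with $|B|\ge\eta$, and put $u_\tau=\ln(1/|B_\tau|)$. Each coordinate of a shuffle preserves measure, so the union bound gives $|(\phi^\tau)^{-1}(B_\tau)|\ge1-u_\tau$. Hence
$$
|B_\tau|-|(\phi^\tau)^{-1}(B_\tau)|\le\min\{\eta',u_\tau^2\}\le u_\tau\sqrt{\eta'}.
$$
Let $A_\tau\subset[M]$ consist of the intervals contained in $(\phi^\tau)^{-1}(B_\tau)$. This rounding loses at most two intervals per coordinate. Therefore
\begin{equation}\label{dens}
\prod_\tau\frac{|A_\tau|}{M}\ge|B|-\sqrt{\eta'}\,\ln\frac1\eta-\frac{2k}M\ge|B|-\frac\eta2\ge\frac\eta2 .
\end{equation}

We count the possible tuples $(A_\tau)$. The part of $[M]$ excluded by one coordinate consists of whole blocks and at most two further runs of consecutive elements. If $k>\Delta$, then by (\ref{dens}) the total number of excluded whole blocks is at most
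$$
M'\sum_\tau(1-|A_\tau|/M)\le M'\ln(2/\eta)\le k.
$$
If $k\le\Delta$ there are none, since each $A_\tau$ is nonempty. So, with $D$ copies of $[M]$ placed in a row, the excluded set is a union of at most $3k$ runs. The number of tuples is thus at most
\begin{equation}\label{tuples}
\sum_{s\le6k}\binom{DM+1}{s}\le\Big(\frac{DM}k\Big)^{6k}\le\Big(\frac{C_0}\eta\Big)^{96k}.
\end{equation}

By (\ref{dens}) and (\ref{tuples}), with positive probability $\lceil200k\eta^{-1}\ln(C_0/\eta)\rceil$ independent uniform points of $[0,1)^D$ meet all the sets $\prod_\tau A_\tau$. Their images under $\Phi$ prove (ii).

For (i), take independent uniform permutations $\sigma_\tau$ of the $M$ intervals, and let $\phi(y)=\Phi(\sigma_1y,\dots,\sigma_Dy)$. This is a $(k,M)$-shuffle, and $M|\phi^{-1}(B)|\ge Z:=|\bigcap_\tau\sigma_\tau^{-1}A_\tau|$. Put $a_\tau=|A_\tau|/M$. For fixed $S\subset[M]$ and $z>0$, Hoeffding's comparison of sampling with and without replacement \cite[Theorem 4]{Ho} gives
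$$
\E z^{|S\cap\sigma_\tau^{-1}A_\tau|}\le(1-a_\tau+a_\tau z)^{|S|}.
$$
Applying this for each $\tau$ in turn yields $\E z^Z\le(1-a+az)^M$, where $a=\prod a_\tau$. So $Z$ obeys the binomial tail bound
$$
\Prob\big(Z\le(a-\eta/2)M\big)\le e^{-\eta^2M/2}\le e^{-C_0k/(4\eta)}<(C_0/\eta)^{-96k}.
$$
Now (i) follows from (\ref{dens}) and (\ref{tuples}).
\end{proof}

\section{A closed curve and the upper bound for small volumes}\label{small}

\begin{prop}\label{lattice}
For all $d\ge2$ and $\eps\in(0,1/2]$ one has $\wt N(\eps,d)\le C\eps^{-1}d\ln d$.
\end{prop}

Propositions~\ref{shuffle} and~\ref{lattice} together give the upper bound in Theorem~\ref{main}. By projection, $\wt N(\eps,d)$ is nondecreasing in $d$. We may therefore assume in this section that $d$ is a sufficiently large power of two. Let $Q=[0,1]^2\subset\mathbb C$.

\begin{lemma}\label{curve}
There are a map $\psi:Q\to\T$ and a family $\mathcal S$ of at most $Cd^2$ subsets of the disc $\{|z|\le32d\}$ with the following properties. Each $S\in\mathcal S$ is a disjoint union of open right isosceles triangles of area one. For every arc $I$ of positive length there are $z\in\mathbb C$, $s>0$ and $S\in\mathcal S$ such that
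$$
z+sS\subset\psi^{-1}(I),\qquad |sS|\ge\Big(1-\frac1{4d}\Big)|I|,\qquad \frac{|I|}{16d}\le s^2\le\frac{|I|}{8d}.
$$
\end{lemma}

\begin{proof}
We use Sierpi\'nski's curve. At level $1$, cut $Q$ into two triangles along a diagonal and orient their hypotenuses oppositely. To pass to the next level, bisect every triangle along its altitude, and replace its oriented hypotenuse by the path along its two legs. At level $k$ we get $2^k$ cyclically ordered triangles of area $2^{-k}$, whose hypotenuses form a closed path. They correspond, compatibly with inclusion, to the closed dyadic arcs of length $2^{-k}$. For each $z\in Q$ fix a nested sequence of triangles containing it, and let $\psi(z)$ be the common point of the corresponding arcs.

Given $I$, choose $k$ with $8d\le2^k|I|<16d$. Then $I$ contains a run of at least $2^k|I|-2$, and fewer than $16d$, consecutive dyadic arcs of level $k$. Write the union of the corresponding open triangles as $z+sS$, where $s=2^{-k/2}$ and $z$ is the starting vertex of the run. The triangles of $S$ have diameter $2$, so $S$ lies in the stated disc.

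It remains to count the sets $S$. The two levels with $2^k\le16d$ contribute at most $Cd^2$ runs. At any other level, the run lies in two consecutive triangles of level $k-\log_2(16d)$. Up to translation and dilation, each of these has at most $16$ positions, given by the direction of its hypotenuse and the side on which it lies. The position determines the ordered subdivision. Specifying the two ends of the run gives at most $Cd^2$ possibilities in all.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lattice}]
Let $\zeta$ be a primitive root of unity of order $4d$. The field $K=\mathbb Q(\zeta)$ has degree $2d$ and ring of integers $\Oc=\mathbb Z[\zeta]$. Taking one embedding from each conjugate pair, we regard $\Oc$ as a lattice in $\mathbb C^d$, with coordinatewise multiplication. The norm $\Nm(x)=\prod|x_i|^2$ of a nonzero $x\in\Oc$ is a positive integer, equal to the index of $x\Oc$.

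The basis $1,\zeta,\dots,\zeta^{2d-1}$ is orthogonal, and all its coordinates have modulus one. So $\Oc$ has covolume $d^d$, and its centered fundamental cell lies in the polydisc $E=\{\max|x_i|\le d\}$. Consequently, for a bounded measurable set $S$, each translate of $\Oc$ has at least $|S|/d^d$ points in $S+E$.

Define $L$ by $\eps L^{2d}=d^{10d}$. Let $\Omega=(LQ)^d$, and let $\Psi:\Omega\to\T^d$ be given by $\Psi(x)=(\psi(x_i/L))_{i\le d}$. Since $L\ge d^5$,
\begin{equation}\label{count}
|\Oc\cap\Omega|\le(L+2d)^{2d}/d^d\le2d^{9d}/\eps .
\end{equation}
Put $m=d^7$.

\smallskip
\noindent\emph{Claim.} There is a family $\mathcal F$ of at most $d^{C_1d}$ subsets of $\Oc/m\Oc$, each of size at least $d^{9d}/2$, such that for every periodic box $B$ of volume $\eps$ the reduction of $\Oc\cap\Psi^{-1}(B)$ modulo $m$ contains a member of $\mathcal F$.
\smallskip

Assume the claim, with $C_1\ge1$. Select residue classes independently with probability $4C_1d^{1-9d}\ln d$. The probability that some member of $\mathcal F$ is missed is at most $d^{-C_1d}<1/2$. By (\ref{count}), with probability at least $1/2$ the selected classes have at most $16C_1\eps^{-1}d\ln d$ points in $\Omega$. Applying $\Psi$ to these points proves the proposition.

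We now prove the claim. By Lemma~\ref{curve}, $\Psi^{-1}(B)$ contains a set $U=z+sS$, where $z\in\mathbb C^d$, $s\in(0,\infty)^d$, $S=\prod S_i$ with $S_i\in\mathcal S$, and
$$
|U|\ge\tfrac34d^{10d},\qquad 16^{-d}d^{9d}\le\prod s_i^2\le d^{9d}.
$$
The difference of two points of $U$ has norm at most $\prod(64ds_i)^2<m^{2d}$. Hence reduction modulo $m$ is injective on $\Oc\cap U$.

The polydisc with radii $s_i/d^3$ has volume at least $(\pi d^3/16)^d>4^dd^d$. By Minkowski's theorem it contains a nonzero $\omega\in\Oc$, and $1\le\Nm(\omega)\le d^{3d}$. Fix in advance one generator of each principal ideal. Then $\omega=u\omega_0$, where $\omega_0$ is such a generator and $u$ is a unit.

Put $t=s/\omega$, so that $|t_i|\ge d^3$. Choose Gaussian integers $t_i'$ with $|t_i'-t_i|\le1$. They are nonzero, and $\prod|t_i'|\le d^{5d}$. Choose $\beta\in\Oc$ with $\beta-z/\omega\in E$.

Let $S^\circ$ be obtained from $S$ by shrinking every triangle of every $S_i$ about its incenter by the factor $1-1/(8d)$. The inradius is $\sqrt2-1$, so $S_i^\circ$ is at distance greater than $1/(20d)$ from the complement of $S_i$. Since $32d+2d\le|t_i|/(20d)$, we get
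$$
\beta+t'S^\circ+E\subset z/\omega+tS=\omega^{-1}U.
$$
Thus the set $G=\Oc\cap\omega_0(t'S^\circ+E)$ satisfies $uG+\omega\beta\subset\Oc\cap U$. The lattice $\omega_0^{-1}\Oc$ is a union of $\Nm(\omega)$ translates of $\Oc$, so
$$
|G|\ge\frac{\Nm(\omega)\,|t'S^\circ|}{d^d}\ge(1-d^{-3})^{2d}\Big(1-\frac1{8d}\Big)^{2d}\,\frac{|U|}{d^d}\ge\frac{d^{9d}}2 .
$$

Let $\mathcal F$ consist of the reductions of the sets $uG+\omega\beta$. Such a reduction is determined by $S$, $t'$, $\omega_0$, and the residues of $u$ and $\omega\beta$. There are at most $(Cd^2)^d$ choices of $S$ and $m^{4d}$ choices of the residues. The number of choices of $t'$ is at most
$$
d^{15d}\Big(\sum_{0\ne g\in\mathbb Z[\sqrt{-1}]}|g|^{-3}\Big)^d\le d^{Cd}.
$$
Finally, the Euler product of the Dedekind zeta function gives $\zeta_K(2)\le(\pi^2/6)^{2d}$. So there are at most $d^{6d}\zeta_K(2)\le d^{Cd}$ ideals of norm at most $d^{3d}$. This proves the claim.
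\end{proof}

\section{The lower bound}\label{lower}

We must find a large empty box amidst about $\lambda d/\eps$ arbitrary points. First we pass to a box in which few points have many close companions in many directions (Lemma~\ref{reg}). Next we delete random arcs until about $\lambda d$ points are left (Lemma~\ref{thin}). The survivors fluctuate enough that arcs of length about $1/d$ containing unusually many of them are plentiful and evenly spread. With such arcs we cover all but a small multiple of $d$ survivors, at a constant cost in volume (Proposition~\ref{cover}).

Throughout this section $A$ is a large absolute constant, $\lambda$ is an integer which is sufficiently large in terms of $A$, and $d\ge e^{5A\lambda}$. Constants $C$ do not depend on $A$. Put
$$
q=\lfloor d/100\rfloor,\qquad l=\ln\lambda,\qquad \lambda_r=2^{-r}\lambda,\qquad H_r=e^{A\lambda_r}.
$$
Let $R$ be the largest integer with $\lambda_R\ge l^2$. For $0\le r\le R$ we have $\lambda^{Al}\le H_r\le q^{1/4}$.

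A \emph{cell in direction $i$} is a set $\{x\in\T^d: x_i\in[a/q,(a+1)/q)\}$ with integer $a$. The one containing $x$ is denoted by $c_i(x)$. A direction is \emph{free} for a box if the corresponding side is $\T$. Deleting a cell in a free direction leaves a periodic box and multiplies the volume by $1-1/q$.

Let a finite set $X$, a number $p>0$, and a set of directions $F$ with $|F|\ge d/2$ be given. The \emph{mass} of $S\subset X$ is $p|S|$. Two points are \emph{$H$-neighbors} if they share a cell in more than $d/H$ directions of $F$. Let $\Gamma_H(x)$ be the set of $H$-neighbors of $x$ in $X$; it includes $x$. We call $x\in X$ \emph{$H$-crowded in direction $i$} if $\Gamma_H(x)\cap c_i(x)$ has mass greater than $1/H$.

\subsection{Removing crowded points}

\begin{lemma}\label{reg}
Let $0<v\le\exp(-8A\lambda l^2)$, and let $P\subset\T^d$ satisfy $v|P|\le\lambda q$. There are $p\in[e^{-\lambda^2},1]$ and a periodic box $B_0$, with $|B_0|\ge v/(16p)$ and a set $F$ of at least $d-2q$ free directions, such that for $X=P\cap B_0$:

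(i) $X$ has mass at most $\lambda q$, and its part in any cell in a direction of $F$ has mass at most $\lambda$;

(ii) for every $i\in F$ and $0\le r\le R$, the points which are $H_r$-crowded in direction $i$ have total mass at most $q\lambda_r/l^2$.
\end{lemma}

\begin{proof}
Start with $p=\exp(-8A\lambda l^2)$. Restrict the first coordinate to an arc of length $v/p$ containing at most $|P|v/p$ points, and let $F$ consist of the other directions. The total mass is at most $\lambda q$. We repeat the following steps while possible, removing from $F$ every direction that is used.

If a cell violates (i), delete it. This lowers the mass by more than $\lambda$.

Suppose that (ii) fails for $i$ and $H=H_r$, and let $X'$ be the set of crowded points. Let $w=\lceil qH^{-4}\rceil/q\in[H^{-4},2H^{-4}]$. By averaging, some union $\Omega$ of $wq$ cyclically consecutive cells in direction $i$ satisfies
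$$
|X\cap\Omega|-\tfrac12|X'\cap\Omega|\le w\big(|X|-\tfrac12|X'|\big).
$$
In particular, $p|X\cap\Omega|\le4\lambda q/H^4$. Intersect the box with $\Omega$. If any points remain, then independently for each $j\in F\setminus\{i\}$, with probability $1/H$, choose a uniform $y\in X\cap\Omega$ and delete $c_j(y)$.

A point $x\in X'\cap\Omega$ has more than $1/(pH)$ neighbors in $\Omega$. Each shares a cell with $x$ in at least $d/(2H)$ directions other than $i$. So $x$ survives with probability at most
$$
\exp\Big(-\frac{d}{2H^3p|X\cap\Omega|}\Big)\le\exp\Big(-\frac{dH}{8\lambda q}\Big)\le\frac18 .
$$
By Markov's inequality, some outcome deletes at most $2d/H$ cells and at least half of $X'\cap\Omega$. Fix it, and replace $p$ by $p/w$. The total mass drops by at least $q\lambda_r/(2l^2)\ge q/2$, while $\ln p$ grows by at most $4A\lambda_r$.

Hence there are at most $q$ steps of the first kind and $2\lambda$ of the second, and $\ln p$ grows by at most $8A\lambda l^2$ in total. So $p\le1$ throughout. At most $1+q+2\lambda(1+2d/H_R)\le2q$ directions are used. The final volume is at least $(v/p)(1-1/q)^{2q}\ge v/(16p)$.
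\end{proof}

\subsection{A stable random thinning}

Deleting random arcs can leave very large clusters of points, which would spoil concentration. We suppress them by an auxiliary damping, and then show that most damped points can be excluded from the box as well.

A function $f$ from subsets of $X$ to a Euclidean space is \emph{$a$-Lipschitz} if $\|f(V)-f(V')\|\le a|V\triangle V'|$. We write $\Var Z=\E\|Z-\E Z\|^2$. We use the Efron--Stein inequality \cite{BLM} in the following form: if $Z$ is a function of independent variables and $Z_i$ does not depend on the $i$-th one, then $\Var Z\le\sum_i\E\|Z-Z_i\|^2$.

\begin{lemma}\label{thin}
Let $p\in[e^{-\lambda^2},1]$, let $X\subset\T^d$ satisfy $p|X|\le\lambda q$, and fix $q$ directions. There are a random set $Y\subset X$ and a random periodic box $B_1$ of volume at least $p/2$, free in all other directions, such that:

(a) $\Prob(x\in Y)\le p$ for every $x\in X$;

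(b) for any nonnegative $a$-Lipschitz functions $f_x$, $x\in X$,
$$
\E\sum_{x\in Y}f_x(Y)\le p\sum_{x\in X}\E f_x(Y)+a\lambda^{11}q;
$$

(c) $\Var f(Y)\le a^2\lambda^{11}q$ for every $a$-Lipschitz function $f$;

(d) with probability at least $3/4$, $|(X\cap B_1)\setminus Y|\le16q$.
\end{lemma}

\begin{proof}
Let $\delta=1/\lfloor q/\lambda^2\rfloor\le2\lambda^2/q$, and let $T\ge0$ be the least integer with $(1-\delta)^T\le p$. Then $\delta T\le\lambda^2$ and $T\le q$. Label $T$ of the given directions by $t=1,\dots,T$. In each of them partition the torus into $1/\delta$ slabs of width $\delta$. Put
$$
m_t=(1-\delta)^{T-t},\qquad \kappa_t=\delta m_{t-1}/\lambda^9 .
$$

Let $V_0=X$. At step $t$, keep each $x\in V_{t-1}$ independently with probability $1/(1+\kappa_tn)$, where $n$ is the number of points of $V_{t-1}$ in the slab of $x$ in direction $t$. Call the result $V_t'$. Then choose a uniform slab $\xi_t$ in direction $t$, and put $V_t=V_t'\setminus\xi_t$. Let $Y=V_T$. Property (a) is clear.

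Couple the dampings of different sets by giving each point one uniform random variable. Adding a point to a slab with $n$ points changes the damped set by an expected number of points equal to
$$
\frac1{1+\kappa_t(n+1)}+n\Big(\frac1{1+\kappa_tn}-\frac1{1+\kappa_t(n+1)}\Big)\le1 .
$$
Deleting $\xi_t$ multiplies the expected difference by $1-\delta$. Let $f^t(V)$ be the expectation of $f(Y)$ when the process is started from $V_t=V$. It follows that if $f$ is $a$-Lipschitz, then $f^t$ is $am_t$-Lipschitz, and $\bar f^t(V):=\E f^t(V\setminus\xi_t)$ is $am_{t-1}$-Lipschitz.

Let $e_t=\E|V_{t-1}\setminus V_t'|$. Since $m_{t-1}e_t=m_{t-1}\E|V_{t-1}|-m_t\E|V_t|$, we have $\sum_tm_{t-1}e_t\le\lambda q$. In a slab with $n$ points, the expected square of the number kept is at most $n^2/(1+\kappa_tn)$. This equals $1/\kappa_t$ times the expected number dropped. Hence $\E|V_t'\cap\xi_t|^2\le\delta e_t/\kappa_t$, and
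\begin{equation}\label{qv}
\sum_tm_{t-1}^2e_t\le\lambda q,\qquad \sum_tm_t^2\,\E|V_t'\cap\xi_t|^2\le4\lambda^{10}q .
\end{equation}
Decompose $\Var f(Y)$ along the Markov chain $V_0,V_1',V_1,\dots,V_T$. By the Efron--Stein inequality, the two halves of step $t$ contribute at most $a^2m_{t-1}^2e_t$ and $a^2m_t^2\E|V_t'\cap\xi_t|^2$. This proves (c).

For (b), fix $V=V_t'$ and write $\xi=\xi_t$. Then
\begin{align*}
&m_t\,\E\sum_{x\in V\setminus\xi}f_x^t(V\setminus\xi)-m_{t-1}\sum_{x\in V}\bar f_x^t(V)\\
&\qquad=m_t\,\E\sum_{x\in V}(\delta-\mathbf 1_{x\in\xi})\big(f_x^t(V\setminus\xi)-f_x^t(V)\big)\le2am_t^2\,\E|V\cap\xi|^2 .
\end{align*}
By nonnegativity, $\E\sum_{x\in V_t'}\bar f_x^t(V_t')\le\E\sum_{x\in V_{t-1}}f_x^{t-1}(V_{t-1})$. Summing over $t$ and using (\ref{qv}) gives (b).

We construct $B_1$ by deleting one slab at each step, so that $|B_1|=(1-\delta)^T\ge p/2$. Let $Z_t$ be the set of points of $X$ still in the box after step $t$. Let $z$ be the largest number of points of $Z_{t-1}$ in a slab in direction $t$. If $z\le3\lambda\delta|Z_{t-1}|$, delete $\xi_t$. Otherwise delete a slab containing $z$ points. Consider
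$$
\Xi_t=m_t\big(|Z_t\setminus V_t|+|Z_t|/\lambda\big),\qquad \Xi_0\le q.
$$

Condition on the first $t-1$ steps, and suppose that $m_{t-1}|V_{t-1}|\le\lambda^2q$. The expected number of points of $Z_{t-1}$ dropped by the damping is at most $\kappa_t|V_{t-1}|z\le\gamma z$, where $\gamma=2\lambda^{-5}$. In the first case,
$$
\E\,\Xi_t\le\Xi_{t-1}+m_{t-1}\gamma z\le(1+3\lambda^2\gamma\delta)\,\Xi_{t-1}.
$$
In the second case $\E|Z_t\setminus V_t|\le|Z_{t-1}\setminus V_{t-1}|+\gamma z+\delta|Z_{t-1}\cap V_{t-1}|$, so
$$
\E\,\Xi_t-\Xi_{t-1}\le m_t\big(\delta(1+1/\lambda)|Z_{t-1}|-(1/\lambda-\gamma)z\big)\le0 .
$$
Stop the process as soon as $m_t|V_t|>\lambda^2q$. Since $m_t|V_t|$ is a nonnegative supermartingale, this happens with probability at most $1/\lambda$. The stopped $\Xi$ has final expectation at most $e^{3\lambda^4\gamma}q\le2q$. Thus the inequality in (d) fails with probability at most $1/\lambda+1/8\le1/4$.
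\end{proof}

\subsection{Covering the survivors}

Let $J=\lceil\log_2\lambda\rceil$. For $0\le r\le R$ define
$$
(n^{(r)},k^{(r)})=\begin{cases}(q,\ \lambda),& r=0,\\ (q/l,\ 16\lambda_r/l),& r\ge1.\end{cases}
$$
Note that $q\le k^{(r)}n^{(r)}\le\lambda q$.

\begin{prop}\label{cover}
Let $X,p,F$ be as in Lemma~\ref{reg}, and let $Y$ be as in Lemma~\ref{thin}. Fix $0\le r\le R$, and write $H=H_r$, $n=n^{(r)}$, $k=k^{(r)}$. Let $I_0,\dots,I_{J-1}\subset F$ be disjoint, with $|I_j|=n_j:=\lceil2^{-j}n\rceil$. Let $X'\subset X$ have mass at most $kn$. Assume that each point of $X'$ is $H$-crowded in at most $n_j/4$ directions of each $I_j$. Then one can randomly choose at most one cell in each direction of $\bigcup_jI_j$ so that the expected number of uncovered points of $Y\cap X'$ is at most $q/\lambda$.
\end{prop}

\begin{proof}
Write $\Gamma=\Gamma_H$. For $S\subset X$, let $\alpha(S)$ be the largest size of a subset of $S$ in which no two distinct points are neighbors. Then
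\begin{equation}\label{alpha}
\alpha(S)\ge\alpha(S\setminus\Gamma(x))+1\qquad\mbox{for }x\in S,
\end{equation}
with equality if $x$ belongs to such a largest subset. For $0\le j<J$ put
$$
b=4000,\quad \Theta_j=b2^jq/n,\quad h_j=\lceil bk2^{-j}\rceil,\quad W_j=\Theta_j^{h_j},\quad K_j=\lambda^{14}W_j,
$$
and let $M=\prod_{j<J}(1+64W_jK_j)$. Then $\ln M\le C(k\ln(2q/n)+l^2)\le C\lambda_r$. We choose $A$ so that
\begin{equation}\label{hier}
M^{100}\le H\le q .
\end{equation}
Each of $\lambda^{14}$, $W_j$, $K_j$ and $d/n_j$ is at most $M$.

\smallskip
\noindent\emph{The rounds.}
Let $Y_0=Y\cap X'$, and suppose that the random set $Y_j$ has been defined. We omit the index $j$ on $I,\Theta,h,W,K$. For a cell $c$ in a direction of $I$, put $\pi_s(c)=\Prob(\alpha(Y_j\cap c)\ge s)$. Let $s(c)$ be the least $s\in[h]$ with $\pi_s(c)\le\pi_{s-1}(c)/\Theta$. If there is none, call $c$ \emph{exceptional} and put $s(c)=h$. In either case
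$$
u(c):=1/\pi_{s(c)-1}(c)\le W .
$$
The numbers $s(c)$ and $u(c)$ are deterministic. We call $c$ \emph{rich} for a set $V$ if $\alpha(V\cap c)\ge s(c)$.

Let $\rho=32/n_j$. Mark each cell $c$ with probability $\rho u(c)\le1$, independently of everything else. Given $V\subset X$, choose in each direction of $I$ the first marked cell, if any, which is rich for $V$ and contains at most $K$ points of $V$. Let $\Phi_j(V)$ be the part of $V$ outside the chosen cells, and set $Y_{j+1}=\Phi_j(Y_j)$. We prove by induction that
\begin{equation}\label{ind}
\E|Y_j|\le4^{-j}kn .
\end{equation}
For $j=0$ this follows from Lemma~\ref{thin}(a). For $j=J$ it proves the proposition. Assume (\ref{ind}) for some $j<J$, and note that $4^{-j}kn\ge q/\lambda^2$.

\smallskip
\noindent\emph{Stability.}
Adding a point $y$ to $V$ can change the choice in direction $i$ only if $c_i(y)$ is marked. A changed choice affects at most $2K$ points. Hence
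$$
\E|\Phi_j(V)\triangle\Phi_j(V')|\le(1+64WK)\,|V\triangle V'|,
$$
and likewise in the earlier rounds. So if $f$ is $a$-Lipschitz, then the average of $f(Y_j)$ over the marks is an $aM$-Lipschitz function of $Y$. Within one round the choices in different directions are conditionally independent, and omitting one of them changes at most $M$ points. Lemma~\ref{thin}(c) and the Efron--Stein inequality, applied round by round, give
\begin{equation}\label{var}
\Var f(Y_j)\le a^2M^2\Big(\lambda^{11}q+M^2\sum_{j'<j}n_{j'}\Big)\le a^2M^5q .
\end{equation}

\smallskip
\noindent\emph{Rich cells are evenly spread.}
For a deterministic set $I'\subset I$ and $x\in X$, define
$$
g_x(V)=\frac1{n_j}\sum_{i\in I'}u(c_i(x))\,\mathbf 1\Big\{\alpha\big((V\cap c_i(x))\setminus\Gamma(x)\big)\ge s(c_i(x))-1\Big\},
$$
and let $\bar g_x=\E g_x(Y_j)$. By the definition of $u$, each summand has expectation at most $1$ at $V=Y_j$. If $x$ is not crowded in direction $i$, then $Y$ meets $\Gamma(x)\cap c_i(x)$ with probability at most $1/H$. That summand then has expectation at least $1-W/H$. Thus
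\begin{equation}\label{mean}
\bar g_x\le1,\qquad\mbox{and}\qquad \bar g_x\ge\tfrac12\quad\mbox{if }x\in X'\mbox{ and }|I'|\ge\tfrac78n_j .
\end{equation}

Add or remove one point $y$ of $V$. If $y\in\Gamma(x)$, then $g_x$ does not change. Otherwise at most $d/H$ summands change. So $g_x$ is $(M^2/H)$-Lipschitz. By Lemma~\ref{reg}(i), the absolute changes of the $g_x$, summed over $x\in X$, are at most $W\lambda/p$. Therefore the vector $(\sqrt p\,g_x)_{x\in X}$ is $(M^2/\sqrt H)$-Lipschitz. By (\ref{var}) and the Cauchy--Schwarz inequality,
$$
p\sum_{x\in X}\E|g_x(Y_j)-\bar g_x|\le\big(\lambda q\cdot M^9q/H\big)^{1/2}\le M^5q/\sqrt H .
$$
Let $f_x(Y)$ be the average of $|g_x(Y_j)-\bar g_x|$ over the marks. It is $(M^3/H)$-Lipschitz, so Lemma~\ref{thin}(b) and (\ref{hier}) yield
\begin{equation}\label{key}
\E\sum_{x\in Y}|g_x(Y_j)-\bar g_x|\le\frac{M^5q}{\sqrt H}+\frac{M^4q}H\le\frac q{\lambda^3}.
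\end{equation}

\smallskip
\noindent\emph{Rich cells rarely compete.}
Let $S_i$ be the sum of $u(c)$ over the cells in direction $i$ which are rich for $Y_j$. A non-exceptional cell contributes at most $1/\Theta$ to $\E S_i$. By the equality case of (\ref{alpha}), a rich exceptional cell contains at least $h$ points $x\in Y_j$ for which its indicator in $g_x(Y_j)$ equals one. Using (\ref{ind}), (\ref{mean}) and (\ref{key}) with $I'=I$, we get
$$
\frac1{n_j}\sum_{i\in I}\E S_i\le\frac q\Theta+\frac1h\,\E\sum_{x\in Y_j}g_x(Y_j)\le\frac q\Theta+\frac{2\cdot4^{-j}kn}{h}\le\frac{3n_j}b .
$$
From now on let $I'=\{i\in I:\rho\,\E S_i\le1/4\}$. Then $|I\setminus I'|\le384n_j/b\le n_j/8$.

Call $i\in I'$ \emph{blocked} for $x$ if $\rho S_i>1/2$ or $|Y\cap c_i(x)|>K$. Since $S_i$ is a $W$-Lipschitz function of $Y_j$, Chebyshev's inequality and (\ref{var}) give $\Prob(\rho S_i>1/2)\le M^{10}/q$. By Lemma~\ref{thin}(a) and (c), $\E|Y|^2\le2\lambda^2q^2$. Hence
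$$
\E\big(|Y|\,\mathbf 1\{\rho S_i>1/2\}\big)\le M^6\sqrt q .
$$
Lemma~\ref{thin}(b), applied to $f_x(V)=|V\cap c_i(x)|$, gives
$$
\E\sum_{x\in Y}|Y\cap c_i(x)|\le\lambda^2q+\lambda^{11}q\le2\lambda^{11}q .
$$
Let $\beta_x$ be $W/n_j$ times the number of directions blocked for $x$. The last two estimates imply
\begin{equation}\label{block}
\E\sum_{x\in Y}\beta_x\le WM^6\sqrt q+2W\lambda^{11}q/K\le3q/\lambda^3 .
\end{equation}

\smallskip
\noindent\emph{The induction step.}
Condition on $Y$ and $Y_j$. Consider $x\in Y_j$ with $g_x(Y_j)\ge3/8$ and $\beta_x\le1/8$. Let $i\in I'$ be an unblocked direction whose indicator in $g_x(Y_j)$ equals one. By (\ref{alpha}), the cell $c_i(x)$ is rich. It is chosen with probability at least
$$
\rho u(c_i(x))(1-\rho S_i)\ge\rho u(c_i(x))/2.
$$
These probabilities add up to at least $\rho n_j/8=4$, so $x$ survives the round with probability at most $e^{-4}$. The remaining points of $Y_j$ are counted by (\ref{mean}), (\ref{key}) and (\ref{block}). We obtain
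$$
\E|Y_{j+1}|\le e^{-4}\,\E|Y_j|+32q/\lambda^3\le4^{-j-1}kn ,
$$
which completes the induction.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{main}}

Let
$$
\lambda=\Big\lfloor c_0\min\Big\{\ln d,\ \frac{\ln(1/\eps)}{(\ln\ln(8/\eps))^2}\Big\}\Big\rfloor,\qquad c_0=\frac1{16A}.
$$
If $\lambda$ is smaller than the absolute constant required in this section, the result follows from Ullrich's bound in (\ref{tor}). Otherwise $d\ge e^{5A\lambda}$, and $v:=2^{18}\eps\le\sqrt\eps\le\exp(-8A\lambda l^2)$. We show that every set $P$ with $|P|\le\lambda q/v$ misses a periodic box of volume at least $2\eps$. This gives $\wt N(\eps,d)>\lambda q/v$, as required.

Apply Lemma~\ref{reg}. For $0\le r\le R$, let $X_r$ consist of the points $x\in X$ for which $r$ is the least index such that $x$ is $H_r$-crowded in at most $|F|/8$ directions of $F$. Let $X_{R+1}$ consist of all other points of $X$. By Lemma~\ref{reg}(ii),
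$$
p|X_r|\le8q\lambda_{r-1}/l^2=16q\lambda_r/l^2\qquad(1\le r\le R+1).
$$
Thus $p|X_r|\le k^{(r)}n^{(r)}$ for $0\le r\le R$, and $p|X_{R+1}|\le16q$.

Choose uniformly at random disjoint sets $I_{r,j}\subset F$ of sizes $\lceil2^{-j}n^{(r)}\rceil\ge q/\lambda^2$, for $0\le r\le R$ and $0\le j<J$. Since $R\le3l/2$, their total size is at most $6q$. By Hoeffding's inequality, a given $x\in X_r$ is $H_r$-crowded in more than a quarter of $I_{r,j}$ with probability at most $\exp(-q/(32\lambda^2))$. As $|X|\le\lambda qe^{\lambda^2}$ and $q\ge e^\lambda$, we can fix a choice for which this never happens.

Apply Lemma~\ref{thin} in $q$ further directions of $F$. Then apply Proposition~\ref{cover} to each $X_r$, $r\le R$, with the sets $I_{r,j}$. The expected number of uncovered points of $Y$ is at most $16q+(R+1)q/\lambda\le17q$. So with probability at least $1/2$ there are at most $34q$ of them.

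Let $B$ be $B_0\cap B_1$ with all chosen cells deleted. No direction has been used twice, so $B$ is a periodic box, and
$$
|B|\ge\frac v{16p}\cdot\frac p2\cdot\Big(1-\frac1q\Big)^{6q}\ge2^{-17}v=2\eps .
$$
By Lemma~\ref{thin}(d), with positive probability $B$ contains at most $34q+16q=50q$ points of $P$. It still has at least $d-9q\ge50q$ free directions. As in \cite{MU}, assign a separate free direction to each remaining point, and delete the corresponding coordinate of that point from the circle. This does not change the volume, and the resulting periodic box is empty. \qed

\end{document}
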